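\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\sN}{\mathsf N}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sW}{\mathsf W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Scaling limit of the planar weakly prudent walk}
\author{Claude}
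\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weakly prudent walk penalizes a lattice path by a factor $1-\lambda$ for every earlier position at which one of its steps points. For $\lambda=1$ it is the uniform prudent walk, which P\'etr\'elis, Sun and Torri showed to follow a diagonal of $\Z^2$, with Gaussian fluctuations. We prove that this holds for every $\lambda>0$, whether or not the path is also required to be self-avoiding. In this whole range we obtain Gaussian concentration, a Brownian approximation with the optimal logarithmic error, a local limit theorem, and the asymptotics of the partition function with exponentially small error. Without self-avoidance, the speed of each coordinate is asymptotic to $b^*(\lambda/16)^{1/3}$ as $\lambda\downarrow0$, where $b^*$ is the speed of the one-dimensional Edwards model.
\end{abstract}

\section{Introduction}

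Prudent walks go back to Turban and Debierre \cite{TD}. They are the lattice paths that never step towards a site visited earlier, and they have been studied both by enumeration \cite{B10,DG} and by probabilistic methods \cite{BFV,PST,PT}. A penalized version, the weakly prudent walk, was introduced by Heydenreich, Taggi and Torri \cite{HTT}.

Let $\cW_L$ be the set of $L$-step nearest-neighbor paths $\pi=(\pi_t)_{t=0}^L$ on $\Z^2$ with $\pi_0=0$. For $0\le s<t\le L$, we say that step $t$ \emph{sees} $\pi_s$, and we call $(s,t)$ a \emph{sighting}, if
\[
\pi_s\in\{\pi_t+j(\pi_t-\pi_{t-1}):\ j=0,1,2,\dots\}.
\]
Let $H(\pi)$ be the number of sightings, and $H_0(\pi)$ the number of pairs $s<t$ with $\pi_s=\pi_t$. For $\lambda,\rho\in[0,1]$, and with $0^0=1$, set
\begin{equation}
\phi(\pi)=(1-\lambda)^{H(\pi)}(1-\rho)^{H_0(\pi)},\qquad
Z_L=\sum_{\pi\in\cW_L}\phi(\pi),\qquad \bP_L(\pi)=\frac{\phi(\pi)}{Z_L}.
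\end{equation}
Three cases are of particular interest:
\begin{enumerate}
\item $\lambda=1$ is the \emph{uniform prudent walk};
\item $\rho=0$ is the \emph{weakly prudent walk} of \cite{HTT}, which interpolates between simple random walk and the uniform prudent walk;
\item $\rho=1$ interpolates between the self-avoiding walk and the uniform prudent walk.
\end{enumerate}

Bousquet-M\'elou \cite{B10} counted the 2-sided and 3-sided prudent paths exactly, and Beffara, Friedli and Velenik \cite{BFV} found the scaling limit of the kinetic prudent walk. P\'etr\'elis, Sun and Torri \cite{PST} then proved that the uniform prudent walk moves at positive speed along one of the four diagonals and satisfies a functional central limit theorem. These works use the fact that a planar prudent path always ends on the boundary of its bounding box, which makes its excursions explicitly computable. That structure disappears when $\lambda<1$. The weakly prudent walk is known to be diffusive in dimension $d>5$ for small $\lambda$ \cite{HTT}, but we know of no earlier result on its scaling limit in the plane.

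In this paper we extend the theorems of \cite{PST} from $\lambda=1$ to all $\lambda\in(0,1]$ and $\rho\in[0,1]$, in a quantitative form that also sharpens them at $\lambda=1$. The range cannot be enlarged, since the walk is sub-ballistic for $\lambda=0$; see \cite{DH} for $\rho=1$ and \cite{Sm} for soft repulsion. In particular, an arbitrarily small penalty for imprudence makes the planar self-avoiding walk ballistic.

\section{Main results}

Throughout, $\lambda\in(0,1]$ and $\rho\in[0,1]$. We write $\vec e=(1,1)$, $|\cdot|$ for the maximum norm, and $G$ for the group of the four maps $(x,y)\mapsto(\pm x,\pm y)$. The positive constants $C,\kappa$ may depend on $\lambda,\rho$ and may change from line to line.

The first theorem locates the path.

\begin{theorem}[Concentration along the diagonals]\label{conc}
There exist $c\in(0,\frac12)$ and $C$ such that, for all $L\ge1$ and $r>0$,
\[
\bP_L\Big(\min_{\sigma\in G}\ \max_{0\le t\le L}|\sigma\pi_t-ct\,\vec e\,|\ge r\Big)\le Ce^{-r^2/(CL)}.
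\]
\end{theorem}

The second describes the deviation from the diagonal, once the path has been reflected into the first quadrant.

\begin{theorem}[Fluctuations around the diagonal]\label{fluct}
There is a positive definite matrix $\Sigma$ with the following property. For every $p>0$ there exists $C$ such that, for every $L\ge2$, one can couple a path $\pi$ of law $\bP_L$, a uniform element $\sigma$ of $G$, and a Brownian motion $B$ with covariance $\Sigma$ independent of $\sigma$, so that
\[
\mathbb P\Big(\max_{0\le t\le L}|\sigma\pi_t-ct\,\vec e-B_t|>C\log L\Big)\le CL^{-p}.
\]
No coupling makes this maximum $o(\log L)$ in probability.
\end{theorem}

Dividing by $\sqrt L$ gives the functional central limit theorem. The endpoint can also be described at the level of single sites. Let $g_\Sigma$ be the centered Gaussian density with covariance $\Sigma$.

\begin{theorem}[Partition function and local limit theorem]\label{local}
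There exist $A,\mu,\kappa>0$ such that $Z_L=A\mu^L(1+O(e^{-\kappa L}))$. Uniformly over $\xi\in\Z^2$ with $\xi_1+\xi_2\equiv L \pmod 2$,
\[
\bP_L(\pi_L=\xi)=\frac1{2L}\sum_{\sigma\in G}g_\Sigma\Big(\frac{\sigma\xi-cL\,\vec e}{\sqrt L}\Big)+O(L^{-3/2}).
\]
For fixed $\rho$, both $\mu$ and $c$ are real-analytic functions of $\lambda\in(0,1)$.
\end{theorem}

Finally we determine how the speed vanishes. Let $a^*\approx2.19$ and $b^*\approx1.11$ be the free energy and speed constants of the one-dimensional Edwards model, recalled in \eqref{edw}.

\begin{theorem}[Weak coupling]\label{weak}
Let $\rho=0$. As $\lambda\downarrow0$,
\[
c\sim b^*\Big(\frac\lambda{16}\Big)^{1/3},\qquad \log\frac4\mu\sim a^*\Big(\frac\lambda2\Big)^{2/3}.
\]
\end{theorem}

The proofs of Theorems \ref{conc}--\ref{local} use no exact computation. We cut a path at times when its past lies to the south-west and its future to the north-east. The main task is to show that long stretches without such times are exponentially rare (Proposition \ref{gap}). Most short pieces of a typical path contain steps in all four directions, and most of them do not see the distant past. By planarity, a piece with both properties lies near a corner of the bounding box. This forces the path to move away from its past, and a counting argument then produces cut times.

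Several ingredients are classical. We use the decomposition of Hammersley and Welsh \cite{HW} and the irreducible bridges of Kesten \cite{K}. The counting argument is in the spirit of Kesten's pattern theorem and of \cite{DH}. The passage from Proposition \ref{gap} to limit theorems is that of Ornstein--Zernike theory; see \cite{IV}, where the drift comes from an external force. Theorem \ref{weak} adapts the coarse-graining method of van der Hofstad, den Hollander and K\"onig \cite{HHKw}. Our argument is specific to the plane and gives no information in dimension $d\ge3$.

\subsection{Organization of the paper}
Section \ref{sec3} introduces cut times and shows that paths missing a direction are exponentially rare. Section \ref{sec4} proves the main estimate. Theorems \ref{conc}--\ref{local} are deduced in Section \ref{sec5}, and Theorem \ref{weak} is proved in Section \ref{sec6}.

\section{North-east bridges}\label{sec3}

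We identify a path with its word of steps $\sN,\sE,\sS,\sW$, and denote concatenation by juxtaposition. We write $\pi_t=(x_t,y_t)$, $|\pi|$ for the length of $\pi$, and $\pi[s,t]$ for the subpath between times $s$ and $t$. Inequalities between points are coordinatewise.

Suppose that $\pi=w_1\cdots w_k$. A sighting $(s,t)$ is \emph{crossing} if $s$ is smaller than the starting time of the piece containing step $t$. Let $H^\times$ be the number of crossing sightings. Then
\begin{equation}\label{sub}
\phi(\pi)\le(1-\lambda)^{H^\times}\prod_{i=1}^k\phi(w_i).
\end{equation}
Equality holds if $\rho=0$. It also holds if $H^\times=0$, since every self-intersection is a sighting. By \eqref{sub}, the limit $\mu=\lim Z_L^{1/L}\in[2,4]$ exists and $Z_L\ge\mu^L$. We put
\[
\omega(\pi)=\mu^{-|\pi|}\phi(\pi),
\]
and extend $\phi$ and $\omega$ additively to sets of paths. A family $\mathcal N$ of paths is \emph{negligible} if $\omega(\mathcal N\cap\cW_L)\le Ce^{-\kappa L}$ for all $L$.

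\subsection{Decomposition of a path at its cut times}

\begin{definition}
A time $k\le|\pi|-2$ is a \emph{cut time} of $\pi$ if steps $k+1,k+2$ are $\sN,\sE$ and
\[
\pi_s\le\pi_k\ \text{ for all } s\le k,\qquad \pi_t\ge\pi_{k+2}\ \text{ for all } t\ge k+2.
\]
A path is \emph{cornered} if $\pi_s\le\pi_{|\pi|}$ for all $s$. A \emph{bridge} is a cornered path for which $0$ is a cut time.
\end{definition}

If $k<k'$ are cut times, then $k'\ge k+2$ and $\pi_{k'}\ge\pi_k+\vec e$. A path with a cut time ends in the open first quadrant. Hence, for any $\pi$, at most one of the paths $\sigma\pi$, $\sigma\in G$, has a cut time.

Let $\cA$ be the set of cornered paths without cut times, including the empty path. Let $\cF$ be the set of paths whose only cut time is $0$, and let $\cI$ be the set of bridges in $\cF$. The words
\begin{equation}\label{words}
\sN\sE,\qquad \sN\sE\sE,\qquad \sN\sE\sN,\qquad \sN\sE\sE\sN\sW\sN\sE
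\end{equation}
belong to $\cI$ and have $\phi=1$.

\begin{lemma}\label{decomp}
Concatenation is a bijection from $\bigcup_{r\ge0}\cA\times\cI^r\times\cF$ onto the set of paths having a cut time. The cut times are exactly the junctions, and $\omega$ is multiplicative over the pieces. Bridges correspond to nonempty products of elements of $\cI$. Moreover, $\omega(\cI)\le1$.
\end{lemma}

\begin{proof}
A time $k$ is a cut time of $\pi$ if and only if $\pi[0,k]$ is cornered and $0$ is a cut time of $\pi[k,|\pi|]$. Let $u$ be cornered and let $0$ be a cut time of $w$. In $uw$, the points of $u$ lie weakly south-west of the junction and those of $w$ weakly north-east. Also $|u|-1$ is not a cut time, because $w$ starts with $\sN$. So the cut times of $uw$ are those of $u$ together with the shifted cut times of $w$.

The first two steps of $w$ see no point of $u$, and its later steps lie in rows and columns not visited by $u$. Thus $\phi(uw)=\phi(u)\phi(w)$. Induction gives the first three assertions.

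For $0<z<1$, put $I(z)=\sum_{w\in\cI}\omega(w)z^{|w|}$. Then $\sum_{r\ge1} I(z)^r\le\sum_n\mu^{-n}Z_nz^n<\infty$, so $I(z)<1$. Let $z\uparrow1$.
\end{proof}

\subsection{Paths missing one direction}

\begin{lemma}\label{missing}
The set $\cD$ of paths without $\sW$ steps is negligible.
\end{lemma}

\begin{proof}
The sequence $\omega(\cD\cap\cW_n)$ is submultiplicative. If $\cD$ is not negligible, all its terms are therefore at least $1$, and $\omega(\cD)=\infty$.

Call $w\in\cD$ an \emph{ascent} of height $h\ge0$ if its ordinate goes from $0$ to $h$ and stays in $[0,h]$. Call its vertical reflection a \emph{descent}. Let $b_h$ be the total $\omega$-weight of the ascents of height $h$.

Cut $\pi\in\cD$ at the first time $s$ at which $y$ is minimal, and at the last time $t$ at which $y$ attains its maximum over $[s,|\pi|]$. The middle piece is an ascent. Cut the part after $t$ at the last minimum of $y$, then at the last maximum of what remains, and so on. This gives alternating descents and ascents with strictly decreasing positive heights. Cut the part before $s$ in the same way, going backwards in time. By \eqref{sub},
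\[
\omega(\cD)\le\Big(\sum_{h\ge0}b_h\Big)\prod_{h\ge1}(1+b_h)^2 .
\]
Hence $\sum_hb_h=\infty$. If $w$ is an ascent, then $\sN\sE w$ is a bridge in $\cD$ with $\phi(\sN\sE w)=\phi(w)$. By Lemma \ref{decomp}, $\sum_r\omega(\cI\cap\cD)^r=\infty$, that is, $\omega(\cI\cap\cD)\ge1$. The last word in \eqref{words} lies in $\cI\setminus\cD$, so $\omega(\cI)>1$. This contradicts Lemma \ref{decomp}.
\end{proof}

\section{Cut times of the weakly prudent walk}\label{sec4}

The main estimate of the paper is the following.

\begin{proposition}\label{gap}
The paths $\pi$ such that each $\sigma\pi$, $\sigma\in G$, has at most one cut time form a negligible family.
\end{proposition}

We first show that a typical path moves away from its past at many times. Given $v\in(0,1)$ and $D>0$, call $t$ an \emph{escape time} of $\pi\in\cW_L$ if both coordinates $f\in\{x,y\}$ satisfy
\begin{equation}\label{esc}
f_{t+r}\ge\max_{s\le t}f_s+vr-D\quad\text{and}\quad f_{t+r}>\min_{s\le t}f_s\qquad\text{for all }0\le r\le L-t.
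\end{equation}

\begin{lemma}\label{escape}
There exist $v$ and $D$ such that, for every $\pi$ outside a negligible family, some $\sigma\pi$ has at least $|\pi|/8$ escape times.
\end{lemma}

Fix these $v$ and $D$, and set $r_0=\lceil(D+2)/v\rceil$ and $R=\lceil(D+r_0+1)/v\rceil$. For an escape time $t\le L-R$, let $t^-$ and $t^+$ be the first and last visits to the column $1+\max_{s\le t}x_s$. By \eqref{esc},
\[
t<t^-\le t^+<t+r_0 .
\]
Let $\cS$ be the set of all words $\pi[t^+,\tilde t^{\,-}]$, where $\pi$ is any path with $\phi(\pi)>0$ and at most one cut time, and $t,\tilde t$ are escape times of $\pi$ with $t+R\le\tilde t\le|\pi|-R$. Although these words can be arbitrarily long, their total weight is finite.

\begin{lemma}\label{slabs}
We have $\omega(\cS)<\infty$.
\end{lemma}

The two lemmas are proved in Sections \ref{sec42} and \ref{sec43}.

\subsection{Proof of Proposition \ref{gap}}

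By Lemma \ref{escape} and symmetry, it is enough to treat the set $\mathcal N_L$ of paths in $\cW_L$ with positive weight, at most one cut time, and at least $L/8$ escape times. For large $L$, fix in each such path $n=\lfloor L/(9R)\rfloor$ escape times in $[0,L-R]$ that are at least $R$ apart. Choose $j$ of them, $t_1<\dots<t_j$, and cut the path at all the times $t_i^\pm$.

We obtain two end pieces, $j$ pieces of length at most $R$, and $j-1$ pieces in $\cS$. The sequence of pieces determines both the path and the choice. By \eqref{sub},
\[
\binom nj\,\omega(\mathcal N_L)\le\Big(\sum_{k\le L}\mu^{-k}Z_k\Big)^2C_0^{\,j},
\qquad C_0=\big(1+\omega(\cS)\big)\sum_{k\le R}\mu^{-k}Z_k<\infty .
\]
The squared sum is $e^{o(L)}$. For $j=\lfloor n/(2C_0)\rfloor$ we have $\binom nj\ge(n/j)^j\ge(2C_0)^j$. Therefore $\omega(\mathcal N_L)\le e^{o(L)}2^{-j}$, which decays exponentially. \qed

\subsection{Proof of Lemma \ref{escape}}\label{sec42}

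A \emph{$K$-block} of $\pi\in\cW_L$ is a set of steps $(a,a+K]$ with $a$ a multiple of $K$ and $a+K\le L$. It is \emph{rich} if it contains steps in all four directions, and \emph{poor} otherwise.

\begin{claim}\label{blocks}
For every $\eps>0$ there are integers $K,m,M_0$ such that the following families, in which $L=|\pi|$, are negligible:
\begin{enumerate}
\item[(a)] paths with more than $\eps L/K$ poor $K$-blocks;
\item[(b)] paths with more than $\eps L$ sightings $(s,t)$ such that $t-s>m$;
\item[(c)] paths with $H>M_0L$.
\end{enumerate}
\end{claim}

\begin{proof}
By Lemma \ref{missing} and symmetry, the $K$-step words missing a direction have total weight at most $e^{-\kappa K}Z_K$ for large $K$. By \eqref{sub}, the three families have $\phi$-weight in $\cW_L$ at most
\[
4^K(2Z_K)^{L/K}e^{-\kappa\eps L},\qquad 4^mZ_m^{L/m}(1-\lambda)^{\eps L},\qquad 4^L(1-\lambda)^{M_0L}.
\]
For (b) we used that a sighting with $t-s>m$ is crossing when $\pi$ is cut every $m$ steps. Since $Z_n^{1/n}\to\mu$, it suffices to take $K,m,M_0$ large.
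\end{proof}

\begin{claim}\label{planar}
Suppose that the steps in $(a,b]$ include an $\sE$ and a $\sW$, and let $J=\{y_t:a<t\le b\}$. If a subpath of $\pi[0,a]$ visits all rows in $J$, then one of its points is seen by a step in $(a,b]$. The same holds with the coordinates exchanged.
\end{claim}

\begin{proof}
The sites seen by these steps include the path $\pi[a+1,b]$, a horizontal ray going east from a point of this path, and another going west. They therefore contain a lattice path running through the strip $\Z\times J$ from $-\infty$ to $+\infty$. The earlier subpath contains a crossing of this strip between its bottom and top rows. By planarity, the two have a common site.
\end{proof}

We also use a standard maximal inequality. If $S\subset\{1,\dots,L\}$ and $\theta>0$, then all but at most $|S|/\theta$ times $t$ satisfy
\begin{equation}\label{maxi}
|S\cap(t,t+r]|\le\theta r\qquad\text{for all }0\le r\le L-t.
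\end{equation}
To see this, take the least exceptional $t$ and a corresponding $r$, discard the times in $[t,t+r)$, and repeat. The resulting intervals $(t,t+r]$ are disjoint, so their total length is at most $|S|/\theta$.

In the three steps below, $\pi\in\cW_L$ lies outside the negligible families supplied by Claim \ref{blocks}.

\medskip\noindent\textbf{Step 1: both coordinates spread linearly.}
Take $K$ and $M_0$ from Claim \ref{blocks} with $\eps=1/100$, and let $M=100KM_0$. Call a $K$-block \emph{useful} if it is rich and its steps account for at most $M$ sightings. The set $S_1$ of steps outside useful blocks has at most $L/50+K$ elements.

The set $J$ of ordinates of a block is an interval of at most $K$ integers. At most $M+1$ useful blocks have the same $J$, since by Claim \ref{planar} the last of them sees all the others. Thus a subpath containing $j$ useful blocks visits at least $j/(K(M+1))$ rows. The same bound holds for columns.

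If $t$ satisfies \eqref{maxi} for $S_1$ and $\theta=1/2$, then $(t,t+r]$ contains at least $r/(2K)-2$ useful blocks. Set $v=1/(4K^2(M+1))$. All but at most $L/25+2K$ times $t$ then satisfy
\begin{equation}\label{spread}
\max_{[t,t+r]}f-\min_{[t,t+r]}f\ge2vr-3\qquad\text{for } f\in\{x,y\},\ 0\le r\le L-t.
\end{equation}

\medskip\noindent\textbf{Step 2: the path is usually near a corner of its box.}
Take $K'$ from Claim \ref{blocks}(a) with $\eps=v/100$, and then $m$ from Claim \ref{blocks}(b) with $\eps=v/(100K')$. Let $D_0=m+2K'$. Call $t$ \emph{pinned} if each coordinate $f_t$ is within $D_0$ of $\max_{s\le t}f_s$ or of $\min_{s\le t}f_s$.

Consider a rich block $(a,a+K']$ whose steps have no sighting with $t-s>m$. We show that all its times are pinned. This is trivial if $a<m$. Otherwise, by Claim \ref{planar}, each coordinate $f$ takes in the block a value $f_{t'}$ outside its range on $[0,a-m]$, say above it. For every $t$ in the block,
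\[
\max_{s\le t}f_s\le f_{t'}+m+K'\le f_t+D_0,
\]
as required. Hence the set $S_2$ of times that are not pinned has at most $vL/50+K'$ elements. All but at most $L/25+2K'/v$ times satisfy \eqref{maxi} for $S_2$ and $\theta=v/2$.

\medskip\noindent\textbf{Step 3: conclusion.}
Let $D=2D_0+3$. Consider the pinned times $t$ that satisfy \eqref{spread}, that satisfy \eqref{maxi} for $S_2$ and $\theta=v/2$, and for which both coordinates have $\max_{[0,t]}f-\min_{[0,t]}f>D+D_0+1$. The last condition holds from time $L/25+O(1)$ on, as one sees by applying \eqref{spread} at the first time where it is valid. So for large $L$ there are at least $L/2$ such times. It remains to show that each is an escape time of some $\sigma\pi$.

After a reflection we may assume that $F_t-f_t\le D_0$ for both coordinates, where $F_u=\max_{s\le u}f_s$. Fix a coordinate and let $f_*=\min_{s\le t}f_s$. Suppose that $f>f_*+D_0$ on $[t,t+r]$, which is true for $r=0$. Then every $s$ in this interval with $F_s-f_s>D_0$ belongs to $S_2$. Since $F-f$ changes by at most $1$ per step, \eqref{maxi} gives
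\[
F_s-f_s\le D_0+vr/2\qquad\text{for }s\in[t,t+r].
\]
On this interval $f$ therefore stays between $F_t-D_0-vr/2$ and $F_{t+r}$. By \eqref{spread}, $F_{t+r}\ge F_t+3vr/2-D_0-3$, and so
\[
f_{t+r}\ge F_t+vr-D>f_*+D_0+1.
\]
The supposition thus extends to $r+1$, and \eqref{esc} follows by induction. \qed

\subsection{Proof of Lemma \ref{slabs}}\label{sec43}

Let $t\le|\pi|-R$ be an escape time. The path is strictly west of $\pi_{t^-}$ before time $t^-$, and strictly east of $\pi_{t^+}$ after time $t^+$. By \eqref{esc} and the choice of $R$,
\begin{align}
\pi_s&\le\pi_u+R\vec e&&\text{whenever } s\le t+r_0 \text{ and } u\ge t,\label{ga}\\
y_u&>y_{t^+}&&\text{whenever } u\ge t+R.\label{gb}
\end{align}
For $w=\pi[t^+,\tilde t^{\,-}]\in\cS$, define
\[
\widehat w=\sN\sE\,\sN^R\,w\,\sN^R .
\]
The map $w\mapsto\widehat w$ is injective. By the preceding observations, applied at $t$ and at $\tilde t$, the path $\widehat w$ is a bridge. We bound its weight from below and its number of cut times from above.

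\medskip\noindent\emph{Weight.} The added steps see nothing, and no self-intersection is created. A step of $w$ can see a point of the prefix only if it is a $\sW$ step in a row no higher than the starting point of $w$. By \eqref{gb} there are at most $R$ such steps, and each sees at most two points of the prefix. Hence $\phi(\widehat w)\ge(1-\lambda)^{2R}\phi(w)$.

If $\lambda=1$, then $\pi$ is prudent and there is no such step at all. Indeed, suppose that step $u>t^+$ of $\pi$ is a $\sW$ step with $y_u\le y_{t^+}$. A prudent path ends on the boundary of its bounding box \cite{B10}. The point $\pi_u$ is not on the east side of the box of $\pi[0,u]$, because of its last step. It is not on the west side, because $x_u>x_{t^+}$, and it is not on the south side, by \eqref{esc}. So it is on the north side and $y_u=y_{t^+}$. But then step $u$ sees $\pi_{t^+}$, which is impossible.

In both cases $\omega(\widehat w)\ge\kappa_0\,\omega(w)$, with $\kappa_0>0$ independent of $w$.

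\medskip\noindent\emph{Cut times.} Let $k$ be a cut time of $\widehat w$ with at least $2R+1$ cut times on each side of it. Then steps $k+1$ and $k+2$ belong to $w$. If $P=(1,R+1)$ and $Q$ are the first and last points of $w$ inside $\widehat w$, then
\[
\widehat w_k\ge P+R\vec e,\qquad \widehat w_{k+2}\le Q-R\vec e .
\]
By \eqref{ga}, the points of $\pi$ before time $t^+$ are at most $\pi_{t^+}+R\vec e$, and those after time $\tilde t^{\,-}$ are at least $\pi_{\tilde t^{\,-}}-R\vec e$. So $k$ corresponds to a cut time of $\pi$. As $\pi$ has at most one, $\widehat w$ has at most $4R+3$ cut times.

\medskip
Lemma \ref{decomp} now gives $\kappa_0\,\omega(\cS)\le\sum_{r=1}^{4R+3}\omega(\cI)^r\le4R+3$. \qed

\section{Proof of Theorems \ref{conc}, \ref{fluct} and \ref{local}}\label{sec5}

\subsection{Representation of the law of the weakly prudent walk}

Let $a_n,p_n,f_n$ be the $\omega$-weights of the $n$-step paths in $\cA,\cI,\cF$. These sequences decay exponentially by Proposition \ref{gap}. With $u=\sum_{r\ge0}p^{*r}$, Lemma \ref{decomp} and Proposition \ref{gap} give
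\[
\mu^{-L}Z_L=4\,(a*u*f)_L+O(e^{-\kappa L}).
\]
If $\omega(\cI)<1$, the right side tends to $0$, contradicting $Z_L\ge\mu^L$. So $\omega$ is a probability measure on $\cI$. Let $T$ and $X$ be the length and the endpoint of a path with this law.

The function $1-\sum p_nz^n$ is analytic on a disc of radius greater than $1$. Since $p_2,p_3>0$, its only zero with $|z|\le1$ is the simple zero $z=1$. Hence $u_n=1/\mathbb E T+O(e^{-\kappa n})$, and
\begin{equation}\label{ZL}
Z_L=A\mu^L\big(1+O(e^{-\kappa L})\big),\qquad A=\frac{4\,\omega(\cA)\,\omega(\cF)}{\mathbb ET}.
\end{equation}

Let $\gamma$ be the infinite path made of a piece of law $\omega/\omega(\cA)$ on $\cA$, followed by pieces of law $\omega$ on $\cI$, all independent. Let $\sigma$ be uniform on $G$ and independent of $\gamma$.

\begin{lemma}\label{couple}
For integers $0\le r\le L$, a path $\pi$ of law $\bP_L$ can be coupled with $(\sigma,\gamma)$ so that $\sigma\pi$ and $\gamma$ agree up to time $L-r$ with probability at least $1-Ce^{-\kappa r}$.
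\end{lemma}

\begin{proof}
Stop $\gamma$ at the first junction at or after time $L-r$. By the exponential tails, the stopped path has length at most $L-r/2$, except with probability $Ce^{-\kappa r}$. Let $w$ be a possible value of such length, and let $\sigma_0\in G$. The pair $(\sigma_0,w)$ has probability $\omega(w)/(4\omega(\cA))$. Under $\bP_L$, the event that $\sigma_0\pi$ starts with $w$ and has a cut time at $|w|$ has probability
\[
\frac{\omega(w)\,(u*f)_{L-|w|}}{\mu^{-L}Z_L}=\frac{\omega(w)}{4\omega(\cA)}\big(1+O(e^{-\kappa r})\big).
\]
These events are disjoint for different pairs $(\sigma_0,w)$, which gives the coupling.
\end{proof}

We set
\begin{equation}
V=\frac{\mathbb EX}{\mathbb ET},\qquad \Sigma=\frac{\operatorname{Cov}(X-TV)}{\mathbb ET}.
\end{equation}

\subsection{Proof of Theorem \ref{conc}}

We may assume that $\sqrt L\le r\le2L$. The vector $X-TV$ is centered and has an exponential moment. By Doob's inequality and the Chernoff bound, the first $L$ partial sums of independent copies of it all have norm at most $r/4$, except with probability $Ce^{-r^2/(CL)}$. The first $L+1$ pieces of $\gamma$ have length at most $r/16$, except with probability $CLe^{-\kappa r}$, which obeys a bound of the same form. On both events, $|\gamma_t-tV|\le r/2$ for all $t\le L$. Lemma \ref{couple}, applied with $\lfloor r/8\rfloor$, now gives the theorem with $V$ in place of $c\vec e$.

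The coordinates of $V$ are positive. Since $\bP_L$ is invariant under exchanging $x$ and $y$, so is the set $\{\sigma V:\sigma\in G\}$ on which $\pi_L/L$ concentrates. Hence $V=c\vec e$ with $c>0$. Finally $X_1+X_2\le T$, with strict inequality for the last word in \eqref{words}, so $c<1/2$. \qed

\subsection{Proof of Theorem \ref{fluct}}

Suppose that $\theta\cdot(X-TV)=0$ almost surely. The first three words in \eqref{words} give $\theta_1=\theta_2=c(\theta_1+\theta_2)$, so $\theta=0$ because $c<1/2$. Thus $\Sigma$ is positive definite.

We use the following result of Bashtova and Shashkin \cite[Theorem 1]{BS}. Let a process $S$ consist of i.i.d.\ cycles whose duration and maximal displacement have an exponential moment. Define $V$ and $\Sigma$ as above from the duration and displacement of a cycle. Then $S$ can be coupled with a Brownian motion $B$ of covariance $\Sigma$ so that
\[
\mathbb P\Big(\sup_{t\le L}|S_t-tV-B_t|\ge C\log L+z\Big)\le Ce^{-\kappa z}\qquad(L\ge1,\ z>0).
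\]
Take for $S$ the path $\gamma$ with its first piece deleted. Then $|S_t-\gamma_t|$ is at most twice the length of that piece, which has an exponential tail. Combining this with Lemma \ref{couple}, with $r$ and $z$ large multiples of $\log L$, proves the upper bound.

For optimality, let $k=\lceil\delta\log L\rceil$. The increments of the first coordinate of $B$ over $\lfloor L/k\rfloor$ disjoint intervals of length $k$ are independent. For small $\delta$ and large $L$, each exceeds $4k$ with probability at least $L^{-1/2}$. So one of them does, with probability tending to $1$. Over the same interval $\sigma\pi_t-ct\vec e$ changes by at most $2k$, so the error is at least $k$ at one of its ends. \qed

\subsection{Proof of Theorem \ref{local}}

The first assertion is \eqref{ZL}. For $\theta$ in the two-dimensional torus, let $\widehat p(z,\theta)=\mathbb E[z^Te^{i\theta\cdot X}]$, and define $\widehat a,\widehat f$ as the analogous $\omega$-weighted sums over $\cA,\cF$. These functions are analytic in $z$ on a fixed disc of radius greater than $1$, and analytic in $\theta$. The sum of $\omega(\pi)e^{i\theta\cdot\pi_L}$ over the $L$-step paths with a cut time is
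\[
\Phi_L(\theta)=[z^L]\ \frac{\widehat a(z,\theta)\,\widehat f(z,\theta)}{1-\widehat p(z,\theta)} .
\]
If $\widehat p(z,\theta)=1$ and $|z|\le1$, then $z^Te^{i\theta\cdot X}=1$ almost surely. The four words in \eqref{words} then force $z=e^{i\theta_1}=e^{i\theta_2}=\pm1$. Outside neighborhoods of these two values of $\theta$, compactness gives $\Phi_L(\theta)=O(e^{-\kappa L})$ uniformly.

Near $\theta=0$, the implicit function theorem gives a simple zero $z(\theta)$ of $1-\widehat p$ with
\[
-\log z(\theta)=i\theta\cdot V-\tfrac12\,\theta\cdot\Sigma\theta+O(|\theta|^3).
\]
Taking the residue there yields $\Phi_L(\theta)=\frac A4(1+O(|\theta|))\,z(\theta)^{-L}+O(e^{-\kappa L})$. In the Fourier inversion at $\xi$, this neighborhood contributes
\[
\frac A{4L}\,g_\Sigma\Big(\frac{\xi-LV}{\sqrt L}\Big)+O(L^{-3/2}).
\]
By parity, the other neighborhood contributes the same amount when $\xi_1+\xi_2\equiv L\pmod 2$. Summing over $\sigma\in G$, and using Proposition \ref{gap} and \eqref{ZL}, gives the local limit theorem.

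Finally, let $\lambda<1$ and $I(q,z)=\sum_{w\in\cI}q^{H(w)}(1-\rho)^{H_0(w)}z^{|w|}$. This series converges at $(1-\lambda,z_1)$ for some $z_1>1/\mu$, and at $(1,1/5)$. By H\"older's inequality it converges at some $(q,z)$ with $q>1-\lambda$ and $z>1/\mu$. The implicit function theorem, applied to $I(1-\lambda,1/\mu)=1$, shows that $\mu$ is analytic in $\lambda$. So is $c$, which is a ratio of two series of the same kind. \qed

\section{Proof of Theorem \ref{weak}}\label{sec6}

Now $\rho=0$. Let $\mathrm P$ be the law of simple random walk on $\Z^2$, and set
\[
\beta=-\log(1-\lambda),\qquad h=\lfloor(2/\beta)^{1/3}\rfloor,\qquad \tau=2h^2 .
\]
Then $Z_L=4^L\,\mathrm E[e^{-\beta H}]$. We use $h$ as unit of space and $\tau$ as unit of time. The theorem asserts that $\tau\log(4/\mu)\to2a^*$ and $c\tau/h\to b^*$ as $\lambda\downarrow0$. In this section $T$ is a large integer and $m=T\tau$.

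\subsection{Comparison with the Edwards model}\label{sec61}

Let $B$ now be a standard one-dimensional Brownian motion. Let $\cH_I$ be the integral of the square of the local time accumulated during a time interval $I$, and write $\cH_T=\cH_{[0,T]}$. Note that $\cH_I$ is superadditive in $I$. By \cite[Theorems 1.2 and 1.3]{HHKl}, the limit
\begin{equation}\label{edw}
\Lambda(\theta)=\lim_{T\to\infty}\frac1T\log\mathbb E\big[e^{-\cH_T+\theta|B_T|}\big]
\end{equation}
exists and is analytic near $0$, with $\Lambda(0)=-a^*$ and $\Lambda'(0)=b^*$.

Each coordinate of simple random walk is a centered aperiodic walk with bounded steps of variance $1/2$. Such a walk and its local times converge jointly and uniformly, after scaling, to Brownian motion and its local times \cite{CR}. Thus, for fixed $T$ and $\lambda\downarrow0$, the two coordinates of $(\pi_{\lfloor\tau t\rfloor}/h)_{t\le T}$ converge to independent copies $B^1,B^2$ of $B$. Their local times, divided by $2h$, converge jointly to those of $B^1,B^2$.

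\begin{lemma}\label{ham}
Jointly with these convergences, $\beta H(\pi[0,m])$ converges in law under $\mathrm P$ to $\cH^1_T+\cH^2_T$.
\end{lemma}

\begin{proof}
Let $\ell_1,\ell_2$ be the local times of the two coordinates during $[0,m)$. A site sharing exactly one coordinate with $\pi_{t-1}$ is seen by exactly one of the four choices for step $t$, and no other site can be seen. So the compensator of $H$ at time $m$ is
\[
\frac18\sum_{j=1,2}\sum_{z\in\Z}\ell_j(z)^2-\frac m4-\frac12H_0(\pi[0,m-1]).
\]
The last term has expectation $O(m\log m)$. The number of points seen by step $t$ is at most the number of earlier visits to the current row and column. By time reversal, this has second moment $O(t)$. Hence $H$ differs from its compensator by $O(m)$ in $L^2$. As $\beta=O(m^{-3/2})$, these errors vanish after multiplication by $\beta$. Finally $\frac\beta8(2h)^2h\to1$, so $\frac\beta8\sum_z\ell_j(z)^2$ converges to $\cH^j_T$.
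\end{proof}

\subsection{The free energy}

Since $\mu^m\le Z_m$, Lemma \ref{ham} and \eqref{edw} give $\liminf\tau\log(4/\mu)\ge2a^*$.

For the converse, fix $\eps\in(0,1/8)$ and let $\Gamma$ be the event
\[
\sup_{t\le T}|B_t-b^*t|<\eps b^*T,\qquad \cH_{[0,3\eps T]}<4\eps a^*T,\qquad \cH_{[T-3\eps T,T]}<4\eps a^*T .
\]
Let $Q_T$ be the law with density proportional to $e^{-\cH_T}$. We check that $Q_T(\Gamma)\to1/2$.

For fixed $0\le s<t\le1$, superadditivity and \eqref{edw} bound the $Q_T$-expectation of $e^{\theta|B_{tT}-B_{sT}|}$ by $e^{(t-s)(\Lambda(\theta)+a^*)T+o(T)}$. Hence $|B_{tT}-B_{sT}|/T\to b^*(t-s)$ in $Q_T$-probability. Apply this to $[0,1]$ and to its $n$ equal subintervals. With probability tending to $1$, the $n$ increments then have a common sign. The Wiener probability of moving by more than $\eps b^*T/2$ from the start of one of these subintervals is at most $4ne^{-n(\eps b^*)^2T/8}$. For large $n$ this is $o(\mathbb Ee^{-\cH_T})$. So the first condition has probability tending to $1/2$. Each of the other two fails with probability at most
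\[
e^{-4\eps a^*T}\,\mathbb E[e^{-\cH_{(1-3\eps)T}}]\big/\mathbb E[e^{-\cH_T}]=e^{-\eps a^*T+o(T)}.
\]

Let $\cC$ be the set of $m$-step paths whose two rescaled coordinates satisfy $\Gamma$, with $\cH_I$ replaced by $\frac\beta8\sum_z\ell(z)^2$ for the local time $\ell$ of the corresponding interval. The conditions are strict inequalities, so Section \ref{sec61} gives
\[
\liminf_{\lambda\downarrow0}4^{-m}\phi(\cC)\ge\mathbb E[e^{-\cH_T};\Gamma]^2=e^{-2a^*T+o(T)}.
\]
Concatenate elements of $\cC$. The two points of a crossing sighting share a coordinate. By the first condition in $\Gamma$, they lie in consecutive pieces, within $3\eps m$ steps of the junction. By the other two conditions and the Cauchy--Schwarz inequality, each junction contributes at most $64\eps a^*T$ to $\beta H^\times$. Therefore $\mu^m\ge e^{-64\eps a^*T}\phi(\cC)$. Letting $\lambda\downarrow0$, then $T\to\infty$, then $\eps\downarrow0$, we obtain
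\begin{equation}\label{free}
\tau\log(4/\mu)\to2a^*.
\end{equation}

\subsection{The speed}

We cut the path into blocks of length $m$. Each block moves horizontally by about $b^*hT$, and we must show that different blocks rarely use the same columns. Fix $\eps>0$ and choose the remaining constants in the following order.

First take $\theta>0$ with $\Lambda(\pm\theta)+a^*\mp\theta b^*<\theta\eps/2$.

Next, for $\eta>0$, let $h\zeta$ be the number of columns visited at least once and at most $\eta h$ times during $[0,\tau)$. As $\lambda\downarrow0$, $\zeta$ is asymptotically bounded, in law, by the Lebesgue measure of the part of the range of $B$ on $[0,1]$ where the local time is at most $\eta/2$. This measure tends to $0$ with $\eta$, since Brownian local time is positive in the interior of the range. Also $\zeta$ is at most the rescaled number of visited columns, which has uniformly bounded exponential moments of every order. We may therefore fix $\eta$ so that, for all small $\lambda$,
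\begin{equation}\label{light}
\mathrm E\big[e^{(2a^*+3)\zeta/\eps}\big]\le e .
\end{equation}

Then take $0<\delta<\min\{1,\ \theta\eps/4,\ \eps\eta^2/150\}$. By \eqref{free}, Lemma \ref{ham} and \eqref{edw}, we can fix $T$ so that, for all small $\lambda$,
\begin{equation}\label{blockb}
\Big(\frac\mu4\Big)^m\ge e^{-(2a^*+\delta)T},\qquad
\mathrm E\big[e^{-\beta H(\pi[0,m])+\theta'|x_m|/h}\big]\le e^{(\Lambda(\theta')-a^*+\delta)T}\quad(\theta'=0,\pm\theta).
\end{equation}

Fix such a $\lambda$, small enough that also $\eps\eta\tau>100(2a^*+2)$. Let $L=km$ with $k\to\infty$. Since $Z_L\ge\mu^L$,
\begin{equation}\label{dom}
\bP_L(\,\cdot\,)\le e^{(2a^*+1)kT}\,\mathrm P(\,\cdot\,).
\end{equation}
Let $\Delta_1,\dots,\Delta_k$ be the horizontal displacements of the blocks, and let $H^\times$ refer to these blocks. Let $\zeta_1,\dots,\zeta_{kT}$ be the copies of $\zeta$ for the successive intervals of length $\tau$. By \eqref{sub} and \eqref{blockb},
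\[
\bE_L\big[e^{\pm\theta\sum_i|\Delta_i|/h}\big]\le e^{(\Lambda(\pm\theta)+a^*+2\delta)kT},\qquad
\bE_L\big[e^{\beta H^\times}\big]=\frac{Z_m^k}{Z_L}\le e^{2\delta kT}.
\]
Markov's inequality, together with \eqref{light} and \eqref{dom}, shows that with $\bP_L$-probability tending to $1$,
\begin{equation}\label{typ}
\Big|\sum_i|\Delta_i|-b^*hkT\Big|\le\eps hkT,\qquad \beta H^\times\le3\delta kT,\qquad \sum_j\zeta_j\le\eps kT .
\end{equation}
Since $|x_L|\le\sum_i|\Delta_i|$, Theorem \ref{conc} gives $c\tau/h\le b^*+\eps$.

Suppose that $c\tau/h<b^*-3\eps$. By Theorem \ref{conc}, with probability tending to $1$ the path visits at most $(b^*-3\eps)hkT$ columns. Call a column \emph{heavy} for block $i$ if it is visited more than $\eta h$ times during $[(i-1)m,im)$. By \eqref{typ}, the number of pairs formed by a block and a column heavy for it is at least
\[
\sum_i|\Delta_i|-h\sum_j\zeta_j\ge(b^*-2\eps)hkT .
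\]
So in at least $\eps hkT$ of these pairs, the column is also heavy for an earlier block.

Call a time $u\notin m\Z$ \emph{exposed} if the column of $\pi_u$ was visited more than $\eta h$ times before the start of the current block. The pairs just found give at least $\eps\eta h^2kT-k\ge n$ exposed times, where $n=\lfloor\eps\eta L/3\rfloor$.

Call an exposed time $u$ a \emph{success} if steps $u$ and $u+1$ together account for at least $\eta h/3$ crossing sightings. Of the earlier visits to the column, at least a third are above $\pi_u$, or at least a third are below it, or at least a third are at $\pi_u$ itself. In the last case step $u$ has seen them. In the other cases one choice of step $u+1$ sees them. Thus, under $\mathrm P$, an exposed time is a success with conditional probability at least $1/4$ given the past.

By the Azuma--Hoeffding inequality, the $\mathrm P$-probability that there are $n$ exposed times, with fewer than $n/8$ successes among the first $n$, is at most $e^{-n/32}$. For large $k$ this is at most $e^{-(2a^*+2)kT}$. By \eqref{dom}, with $\bP_L$-probability tending to $1$ there are at least $n/8$ successes. Each step is counted at most twice, so, using $\beta h^3\to2$,
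\[
\beta H^\times\ge\beta\cdot\frac n{16}\cdot\frac{\eta h}3\ge\frac{\eps\eta^2}{50}\,kT>3\delta kT .
\]
This contradicts \eqref{typ}. Hence $b^*-3\eps\le c\tau/h\le b^*+\eps$ for all small $\lambda$, which proves the theorem. \qed

\begin{thebibliography}{99}
\bibitem{BS} E. Bashtova and A. Shashkin. Strong Gaussian approximation for cumulative processes. \emph{Stochastic Process. Appl.} 150 (2022). arXiv:2006.09583.
\bibitem{BFV} V. Beffara, S. Friedli and Y. Velenik. Scaling limit of the prudent walk. \emph{Electron. Commun. Probab.} 15 (2010).
\bibitem{B10} M. Bousquet-M\'elou. Families of prudent self-avoiding walks. \emph{J. Combin. Theory Ser. A} 117 (2010).
\bibitem{CR} E. Cs\'aki and P. R\'ev\'esz. Strong invariance for local times. \emph{Z. Wahrsch. Verw. Gebiete} 62 (1983).
\bibitem{DG} J. C. Dethridge and A. J. Guttmann. Prudent self-avoiding walks. \emph{Entropy} 10 (2008).
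\bibitem{DH} H. Duminil-Copin and A. Hammond. Self-avoiding walk is sub-ballistic. \emph{Comm. Math. Phys.} 324 (2013).
\bibitem{HW} J. M. Hammersley and D. J. A. Welsh. Further results on the rate of convergence to the connective constant of the hypercubical lattice. \emph{Quart. J. Math. Oxford} 13 (1962).
\bibitem{HTT} M. Heydenreich, L. Taggi and N. Torri. Prudent walk in dimension six and higher. arXiv:2210.03174.
\bibitem{HHKl} R. van der Hofstad, F. den Hollander and W. K\"onig. Large deviations for the one-dimensional Edwards model. \emph{Ann. Probab.} 31 (2003). Theorem numbers refer to arXiv:math/0203214.
\bibitem{HHKw} R. van der Hofstad, F. den Hollander and W. K\"onig. Weak interaction limits for one-dimensional random polymers. \emph{Probab. Theory Related Fields} 125 (2003).
\bibitem{IV} D. Ioffe and Y. Velenik. Ballistic phase of self-interacting random walks. In \emph{Analysis and Stochastics of Growth Processes and Interface Models}, Oxford University Press, 2008.
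\bibitem{K} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4 (1963).
\bibitem{PST} N. P\'etr\'elis, R. Sun and N. Torri. Scaling limit of the uniform prudent walk. \emph{Electron. J. Probab.} 22 (2017). arXiv:1702.04915.
\bibitem{PT} N. P\'etr\'elis and N. Torri. Collapse transition of the interacting prudent walk. arXiv:1610.07542.
\bibitem{Sm} D. Smirnova. Sub-ballisticity of self-repelling polymers in $\Z^d$. arXiv:1706.02184.
\bibitem{TD} L. Turban and J.-M. Debierre. Self-directed walk: a Monte Carlo study in two dimensions. \emph{J. Phys. A} 20 (1987).
\end{thebibliography}

\end{document}
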